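\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\Z{\mathcal{Z}}
\def\RR{\mathcal{R}}
\def\B{\mathcal{B}}
\def\DZ{\Delta^{\mathcal{Z}}}
\def\eps{\varepsilon}

\begin{document}

\title[A short proof of a compact $T1$ theorem]
{A short proof of the compact $T1$ theorem for Calder\'on--Zygmund operators associated with Zygmund dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compact $T1$ theorem of Cao, Chen, Li, Liao, Yabuta, and Zhang for singular integrals of Zygmund type on $\R^3$. We expand the kernel in the Haar functions of one fixed dyadic grid and sum the resulting single-scale operators by almost orthogonality. Random grids and dyadic shifts are not needed, and the weighted boundedness of the operator is proved along the way. The argument also strengthens the theorem: Zygmund weights are allowed for every H\"older exponent $\delta_1\in(0,1]$, and the three compactness hypotheses can be replaced by one condition that is necessary for compactness on $L^2$. The same expansion yields the bilinear theorem.
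\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
The $T1$ theorem of David and Journ\'e \cite{DJ} tells us when a singular integral is bounded on $L^2$. Its counterpart for compactness is due to Villarroya \cite{Vil} in one parameter and to Cao, Yabuta, and Yang \cite{CYY} in two. Both results assume that the kernel estimates improve at small scales, at large scales, and far from the origin. Shorter proofs, free of this assumption, were later found by Mitkovski and Stockdale \cite{MS} and by Stockdale and Waters \cite{StWa}, respectively. See also \cite{BLOT,FGW}.

The Zygmund dilations
\[
(x_1,x_2,x_3)\mapsto(sx_1,tx_2,stx_3),\qquad s,t>0,
\]
do not have the product structure on which \cite{CYY,StWa} rely. Convolution operators adapted to them were studied in \cite{RS,FP,HLLT}. Hyt\"onen, Li, Martikainen, and Vuorinen \cite{HLMV} obtained weighted estimates in the non-convolution case by representing the operator as an average of dyadic shifts, and Airta, Li, and Martikainen \cite{ALM} proved an unweighted bilinear version. Cao, Chen, Li, Liao, Yabuta, and Zhang \cite{CCLLYZ} refined these representations into compact ones and deduced two compactness theorems. Our purpose is to give a direct proof of both. The definitions are in Sections \ref{sec:pre} and \ref{sec:CZZ}.

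\begin{theorem}\label{thm:main}
Let $\theta,\delta_1,\delta_{2,3}\in(0,1]$ and $D\in\{D_\theta,D_{\log}\}$. Let $T$ be a $(D,\delta_1,\delta_{2,3})$-CZZ operator (cf.\ Definition {\rm\ref{def:CZZ}}, which includes the cancellation condition) that has
\begin{enumerate}
\item[(H1)] the compact full kernel representation,
\item[(H2)] the compact partial kernel representation,
\item[(H3)] the weak compactness property
\end{enumerate}
(cf.\ Definition {\rm\ref{def:H}}). Then the following hold for every $p\in(1,\infty)$.
\begin{enumerate}
\item[(a)] $T$ is compact on $L^p(w)$ for every $w\in A_{p,\RR}$.
\item[(b)] If $D=D_1$ or $D=D_{\log}$, then $T$ is compact on $L^p(w)$ for every $w\in A_{p,\Z}$.
\end{enumerate}
\end{theorem}

This contains all three parts of \cite[Theorem 1.1]{CCLLYZ}, where (b) carries the additional restriction $\delta_1=1$. The next statement is \cite[Theorem 1.2]{CCLLYZ}.

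\begin{theorem}\label{thm:bil}
Let $\vartheta\in(0,2]$ and $\theta,\delta_1,\delta_{2,3}\in(0,1]$. Every $(D_\vartheta,D_\theta,\delta_1,\delta_{2,3})$-BCZZ operator with the properties {\rm(H1)--(H3)} is compact from $L^{p_1}(\R^3)\times L^{p_2}(\R^3)$ to $L^p(\R^3)$ whenever $p_1,p_2\in(1,\infty)$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$.
\end{theorem}

Write $m=1$ in the linear case and $m=2$ in the bilinear case. We use (H1)--(H3) only to verify that
\begin{equation}\tag{W}\label{W}
|I^0|^{-1}\big\langle T(\mathbf 1_{I^1},\dots,\mathbf 1_{I^m}),\mathbf 1_{I^0}\big\rangle\longrightarrow0
\end{equation}
along every sequence of distinct tuples $(I^0,\dots,I^m)$ of dyadic Zygmund rectangles that are translates of one another. So both theorems hold with \eqref{W} in place of (H1)--(H3). For distinct dyadic rectangles $I$, the functions $|I|^{-1/2}\mathbf 1_I$ tend weakly to zero in $L^2$. Hence a CZZ operator is compact on $L^2$ if and only if it satisfies \eqref{W}.

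\subsection{Proof strategy of Theorem \ref{thm:main}}
There are two steps. The first is to expand the kernel of $T$ in Haar functions and to group the terms by scale.

\begin{theorem}\label{thm:rep}
Let $m\in\{1,2\}$ and $\theta\in(0,1)$. If an $m$-linear operator satisfies \eqref{W} and the conditions of Definition {\rm\ref{def:CZZ}} with $D=D_\theta$, then it admits a compact single-scale representation of order $\theta$ (cf.\ Definition {\rm\ref{def:rep}}).
\end{theorem}

In short, $T=\sum_{j\in\ZZ^2}T_j$, where $T_j$ has a cancellative kernel with an integrable majorant, and the normalized coefficients of these kernels tend to zero. The second step is to sum the series in operator norm.

\begin{theorem}\label{thm:sum}
Let $p\in(1,\infty)$. A linear operator that admits a compact single-scale representation of some order $\theta\in(0,1)$ is compact on $L^p(w)$ for every $w\in A_{p,\RR}$. If it admits one of every order $\theta\in(0,1)$, then it is compact on $L^p(w)$ for every $w\in A_{p,\Z}$.
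\end{theorem}

The expansion itself is not new. It is the non-standard form of Beylkin, Coifman, and Rokhlin \cite{BCR} and Figiel \cite{Fig}. Its Zygmund version, with coefficient bounds of the kind we prove, is the starting point of \cite{HLMV} and of \cite{CCLLYZ}. Those papers go on to randomize the grid and to regroup the terms into shifts. We stop before this step, because the operators $T_j$ are already almost orthogonal. This removes the shifts, their weighted estimates, and the proof that their averages are compact. Moreover, the vanishing factors in (H1)--(H3), which \cite{CCLLYZ} carries through every coefficient estimate, appear here in a single application of dominated convergence.

Several other ideas are borrowed. That off-diagonal decay and vanishing coefficients together give compactness is the principle of \cite{MS,StWa}. Sums of cancellative single-scale kernels and almost orthogonality were used for convolution operators in \cite{RS,FP,HLLT}. Interpolating unweighted decay against uniform weighted bounds is the method of Duoandikoetxea and Rubio de Francia \cite{DR}. Interpolation with change of measure also underlies the extrapolation of compactness in \cite{HL,COY}. The gain $\sigma<1$ in Lemma \ref{lem:weights} is a single-scale form of a maximal estimate in \cite{HLMV}. The only results quoted in the proof of Theorem \ref{thm:main} are the classical facts (F1)--(F3) of Section \ref{sec:weights}.

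\subsection{Proof strategy of Theorem \ref{thm:bil}}
Theorem \ref{thm:rep} covers the bilinear case, so only the summation has to be redone.

\begin{theorem}\label{thm:bsum}
A bilinear operator that admits a compact single-scale representation of some order is compact from $L^{p_1}(\R^3)\times L^{p_2}(\R^3)$ to $L^p(\R^3)$ whenever $p,p_1,p_2\in(1,\infty)$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$.
\end{theorem}

To reach $p\le1$ we interpolate with the boundedness theorem of \cite{ALM}, as is done in \cite{CCLLYZ}.

Sections \ref{sec:pre} and \ref{sec:CZZ} contain the notation, the facts about weights, and the definitions. We estimate the coefficients in Section \ref{sec:aux} and prove Theorem \ref{thm:rep} in Section \ref{sec:rep}. Theorems \ref{thm:sum} and \ref{thm:main} are proved in Section \ref{sec:lin}, and Theorems \ref{thm:bsum} and \ref{thm:bil} in Section \ref{sec:bil}.

\section{Preliminaries}\label{sec:pre}

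\subsection{Notation}
\begin{itemize}
\item $\N=\{0,1,2,\dots\}$, and $\langle f\rangle_E$ is the average of $f$ over $E$.
\item $\RR$ is the family of rectangles $I=I_1\times I_2\times I_3=I_1\times I_{2,3}$ in $\R^3$, and $\Z$ is the family of \emph{Zygmund rectangles}, for which $|I_3|=|I_1||I_2|$.
\item Dyadic intervals have the form $2^k[n,n+1)$ with $k,n\in\ZZ$. A \emph{step function} is a finite linear combination of indicators of products of dyadic intervals.
\item For $j=(j_1,j_2)\in\ZZ^2$ we always write $j_3=j_1+j_2$, $|j|=\max\{|j_1|,|j_2|\}$, and $V_j=2^{j_1+j_2+j_3}$.
\item For an operator $S$, the symbol $\|S\|_{L^p(w)}$ denotes its norm on $L^p(w)$.
\end{itemize}

\subsection{Martingale differences}
Let $E_k$ be the averaging operator over the dyadic intervals of length $2^k$, and let $\Delta_k=E_{k-1}-E_k$. A superscript $i$ means that an operator acts in the variable $x_i$. The Zygmund martingale differences of \cite{HLMV} are
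\begin{equation}\label{eq:DZ}
\DZ_j=\Delta^1_{j_1}\big(E^2_{j_2-1}E^3_{j_3-1}-E^2_{j_2}E^3_{j_3}\big),\qquad j\in\ZZ^2 .
\end{equation}
They are mutually orthogonal projections on $L^2(\R^3)$. Let $\tau^i_t$ denote translation by $t$ in $x_i$. If $g$ is constant in $x_i$ on the dyadic intervals of length $L$, then
\begin{equation}\label{eq:trans}
\|\tau^i_tg-g\|_{L^2}\le2\min\{1,|t|/L\}^{1/2}\|g\|_{L^2}.
\end{equation}
Indeed, for $|t|\le L$ the difference equals a jump of $g$ on a portion $|t|/L$ of each such interval and vanishes on the rest.

\subsection{Cells and Haar functions}
Kernels are functions of $X=(x^0,\dots,x^m)\in(\R^3)^{m+1}$. We put
\[
X_i=(x_i^0,\dots,x_i^m)\in\R^{m+1},\qquad d_i=d(X_i)=\max_{\nu,\nu'}|x_i^\nu-x_i^{\nu'}|,\qquad i=1,2,3 .
\]
In the linear case, $X=(x,y)$ and $d_i=|x_i-y_i|$.

A \emph{cell of generation $j\in\ZZ^2$} is a product $Q=I^0\times\dots\times I^m$ of dyadic rectangles with $|I_i^\nu|=2^{j_i}$ for all $i$ and $\nu$. We set $V_Q=V_j$, so that $|Q|=V_Q^{m+1}$. We also write $Q=Q_1\times Q_2\times Q_3$, where $Q_i=I_i^0\times\dots\times I_i^m$ is a cube in the variable $X_i$. The cube $Q_i$ is \emph{diagonal} if $I_i^0=\dots=I_i^m$, and $Q_{2,3}=Q_2\times Q_3$ is diagonal if both factors are. For a given generation $j$, let
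\[
N(X)=(N_1,N_2,N_3),\qquad N_i=1+2^{-j_i}d_i,
\]
and let $N(Q)$ be the value at the center of $Q$. Then $N_i(X)\simeq N_i(Q)$ on $Q$, and $N_i(Q)=1$ exactly when $Q_i$ is diagonal. A limit as $Q\to\infty$ is a limit along every sequence of distinct cells, of arbitrary generations.

For an interval $I$ with halves $I^-$ and $I^+$, let $h_I^0=\mathbf 1_I$ and $h_I^1=\mathbf 1_{I^-}-\mathbf 1_{I^+}$. For $\alpha=(\alpha_i^\nu)\in\{0,1\}^{3(m+1)}$, let
\[
h_Q^\alpha(X)=\prod_{i,\nu}h_{I_i^\nu}^{\alpha_i^\nu}(x_i^\nu).
\]
We call $\alpha$ \emph{cancellative} if
\begin{equation}\label{eq:ab}
\alpha_1^a=\alpha_i^b=1\quad\text{for some } a,b\in\{0,\dots,m\}\text{ and some } i\in\{2,3\}.
\end{equation}
On functions of $X$, we let $E_k^i$ average over dyadic cubes in $X_i$, and we keep the definition \eqref{eq:DZ}. Then
\begin{equation}\label{eq:haar}
\DZ_jF=\sum_{\alpha\text{ cancellative}}\ \sum_{Q\text{ of generation }j}|Q|^{-1}\langle F,h_Q^\alpha\rangle\,h_Q^\alpha .
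\end{equation}

\subsection{Weights and maximal operators}\label{sec:weights}
Let $\B\in\{\RR,\Z\}$ and $p\in(1,\infty)$. A weight $w$ belongs to $A_{p,\B}$ if
\[
[w]_{A_{p,\B}}=\sup_{I\in\B}\langle w\rangle_I\langle w^{1-p'}\rangle_I^{p-1}<\infty .
\]
Let $M_\B f=\sup_{I\in\B}\langle|f|\rangle_I\mathbf 1_I$. We use three classical facts.
\begin{enumerate}
\item[(F1)] Let $v$ be a one-parameter $A_2$ weight on $\R^n$. There is $r>1$ such that $\langle v^r\rangle_J\lesssim\langle v\rangle_J^r$ for all cubes $J$. Moreover, $\|f\|_{L^2(v)}^2\simeq\sum_k\|\Delta_kf\|^2_{L^2(v)}$, where $\Delta_k$ are the martingale differences of the dyadic cubes. The number $r$ and the constants depend only on $n$ and an upper bound for $[v]_{A_2}$. See \cite{GR,Wil}.
\item[(F2)] If $S$ is linear and $r>1$, then $\|S\|_{L^2(v)}\le\|S\|_{L^2}^{1-1/r}\|S\|_{L^2(v^r)}^{1/r}$. See \cite{SW}.
\item[(F3)] If $w\in A_{p,\B}$, then $M_\B$ is bounded on $L^p(w)$. See \cite{GR} for $\RR$ and \cite{FP} for $\Z$.
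\end{enumerate}

\begin{lemma}\label{lem:weights}
Suppose that $[v]_{A_{2,\B}}\le B$. The following hold, with $r$, $\sigma$, and all constants depending only on $B$.
\begin{enumerate}
\item[(i)] $[v^r]_{A_{2,\B}}\lesssim1$ for some $r>1$.
\item[(ii)] $\|f\|_{L^2(v)}^2\simeq\sum_{k\in\ZZ^2}\|\DZ_kf\|_{L^2(v)}^2$ for $f\in L^2(v)$. In particular, the $\DZ_k$ are uniformly bounded on $L^2(v)$, and $f=\sum_k\DZ_kf$ in $L^2(v)$.
\item[(iii)] There is $\sigma\in[0,1)$, with $\sigma=0$ if $\B=\RR$, such that for every $R\in\RR$,
\[
\langle v\rangle_R\langle v^{-1}\rangle_R\lesssim(1+\lambda)^{2\sigma},\qquad\text{where }\lambda=\frac{|R_3|}{|R_1||R_2|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I\in\B$. Dilating or translating $I_{2,3}$ in $\R^2$ keeps $I$ in $\B$. By Lebesgue differentiation, $v(\cdot,x_{2,3})$ therefore has $A_2$ constant at most $B$ for almost every $x_{2,3}$. Let $v_{I_1}(x_{2,3})=\langle v(\cdot,x_{2,3})\rangle_{I_1}$. By Jensen's inequality, $v_{I_1}$ has $A_2$ constant at most $B$ over the rectangles homothetic to $I_{2,3}$. After rescaling $x_3$, this is a one-parameter condition.

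Two applications of (F1) give $\langle v^r\rangle_I\lesssim\langle (v_{I_1})^r\rangle_{I_{2,3}}\lesssim\langle v\rangle_I^r$. The same holds for $v^{-1}$, which proves (i).

For (ii), apply (F1) in $x_1$. With $f_{I_1}(x_{2,3})=|I_1|^{-1/2}\int f\,h^1_{I_1}\,dx_1$, it gives
\[
\|f\|_{L^2(v)}^2\simeq\sum_{I_1\text{ dyadic}}\|f_{I_1}\|^2_{L^2(v_{I_1})}.
\]
Now apply (F1) to each term, using the dyadic rectangles $I_{2,3}$ with $|I_3|=|I_1||I_2|$.

Part (iii) is trivial for $\B=\RR$, so let $\B=\Z$. Recall that $\langle v\rangle_R\langle v^{-1}\rangle_R$ is the squared norm of $f\mapsto\langle f\rangle_R\mathbf 1_R$ on $L^2(v)$. Lengthen $R_1$ by the factor $\lambda\lceil1/\lambda\rceil\le1+\lambda$. The new rectangle $R'$ is a disjoint union of Zygmund rectangles $J\times R_{2,3}$. To average over $R'$, we may average over each of these and then average in $x_1$ over $R_1'$. Both operations have norm at most $B^{1/2}$ on $L^2(v)$. Hence
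\[
\langle v\rangle_R\langle v^{-1}\rangle_R\le(1+\lambda)^2B^2 .
\]
Applying this to $v^r$ and using Jensen's inequality, we obtain (iii) with $\sigma=1/r$.
\end{proof}

The next lemma is Rubio de Francia's extrapolation argument; cf.\ \cite{CMP}.

\begin{lemma}\label{lem:RdF}
For every $w\in A_{p,\B}$ there is $B\ge1$ such that every linear operator $S$ satisfies
\[
\|S\|_{L^p(w)}\le4\|S\|_*,\qquad\text{where }\|S\|_*=\sup\big\{\|S\|_{L^2(v)}:[v]_{A_{2,\B}}\le B\big\}.
\]
\end{lemma}

\begin{proof}
Let $c$ be twice the larger of the norms of $M_\B$ on $L^p(w)$ and on $L^{p'}(w^{1-p'})$. Given nonzero step functions $f$ and $g$, put $\tilde f=\sum_{n\ge0}c^{-n}M_\B^n|f|$, and define $\tilde g$ in the same way. For $I\in\B$ we have $\langle\tilde f\rangle_I\le c\tilde f$ and $\langle\tilde g\rangle_I\le c\tilde g$ on $I$. So $v=\tilde g/\tilde f$ satisfies $[v]_{A_{2,\B}}\le c^2=:B$. Since $|f|\le\tilde f$ and $|g|\le\tilde g$,
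\[
|\langle Sf,g\rangle|\le\|S\|_*\|f\|_{L^2(v)}\|g\|_{L^2(v^{-1})}\le\|S\|_*\int\tilde f\tilde g\le4\|S\|_*\|f\|_{L^p(w)}\|g\|_{L^{p'}(w^{1-p'})}.\qedhere
\]
\end{proof}

\section{Calder\'on--Zygmund operators associated with Zygmund dilations}\label{sec:CZZ}

We identify an $m$-linear operator $T$ with the linear functional
\[
\Lambda(f_0\otimes\dots\otimes f_m)=\langle T(f_1,\dots,f_m),f_0\rangle,
\]
defined on the span of the indicators of half-open rectangles. Boundedness and compactness of $T$ refer to its extension from the dense class of step functions. In this notation, \eqref{W} says that $\Lambda(\mathbf 1_Q)/V_Q\to0$ as $Q\to\infty$.

For $d_1,d_2,d_3>0$, let
\[
D_\theta(d_1,d_2,d_3)=u^{-\theta},\qquad D_{\log}(d_1,d_2,d_3)=u^{-1}\log u,\qquad\text{where } u=\frac{d_1d_2}{d_3}+\frac{d_3}{d_1d_2}.
\]
Below, $\phi(X_1)=\prod_\nu\phi_\nu(x_1^\nu)$ and $\psi(X_2,X_3)=\prod_\nu\psi_\nu(x^\nu_{2,3})$, with factors in the span of the indicators of half-open intervals and rectangles. Such a product is \emph{off-diagonal} if there is no point at which all of its factors are nonzero. Thus, as in \cite{CCLLYZ}, adjacent half-open rectangles count as disjoint.

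\begin{definition}\label{def:CZZ}
Consider the following conditions.
\begin{enumerate}
\item \emph{Full kernel.} There is a kernel $K$ such that, if $\phi$ and $\psi$ are off-diagonal,
\[
\Lambda(\phi\otimes\psi)=\int K\phi\psi,\qquad|K(X)|\lesssim\frac{D(d_1,d_2,d_3)}{(d_1d_2d_3)^m}.
\]
\item \emph{Partial kernels.} There are kernels $K_{I_{2,3}}$ and $K_{I_1}$ with the following properties. If $\phi$ is off-diagonal and every $\psi_\nu$ equals $\mathbf 1_{I_{2,3}}$, then
\[
\Lambda(\phi\otimes\psi)=\int K_{I_{2,3}}\phi,\qquad|K_{I_{2,3}}(X_1)|\lesssim\frac{|I_{2,3}|}{d_1^m}.
\]
If $\psi$ is off-diagonal and every $\phi_\nu$ equals $\mathbf 1_{I_1}$, then
\[
\Lambda(\phi\otimes\psi)=\int K_{I_1}\psi,\qquad|K_{I_1}(X_2,X_3)|\lesssim|I_1|\frac{D(|I_1|,d_2,d_3)}{(d_2d_3)^m}.
\]
We call the right-hand sides of these three estimates the \emph{majorants}.
\item \emph{H\"older conditions.} Let $|t_i|\le d_i/4$. Moving one variable $x_1^\nu$ by $t_1$ changes $K$ and $K_{I_{2,3}}$ by at most $C(|t_1|/d_1)^{\delta_1}$ times their majorants. Moving one variable $x_{2,3}^{\nu'}$ by $(t_2,t_3)$ changes $K$ and $K_{I_1}$ by at most $C(|t_2|/d_2+|t_3|/d_3)^{\delta_{2,3}}$ times their majorants. The second difference of $K$ formed by both moves gains both factors.
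\item \emph{Weak boundedness.} $|\Lambda(\mathbf 1_I\otimes\dots\otimes\mathbf 1_I)|\lesssim|I|$ for all $I\in\Z$.
\item \emph{Cancellation.} Suppose that the factors of one of $\phi,\psi$ are indicators of intervals or rectangles. Suppose that the other consists of one Haar function of mean zero and $m$ factors equal to $1$. Then $\Lambda(\phi\otimes\psi)=0$. Here $1$ is understood as the limit of the indicators of $[-2^n,2^n)$ or $[-2^n,2^n)^2$.
\end{enumerate}
A linear operator satisfying (1)--(5) is a \emph{$(D,\delta_1,\delta_{2,3})$-CZZ operator}. A bilinear operator satisfying them with $D=D_\vartheta$ for $K$ and $D=D_\theta$ for $K_{I_1}$ is a \emph{$(D_\vartheta,D_\theta,\delta_1,\delta_{2,3})$-BCZZ operator}.
\end{definition}

The number $1/4$ in (3) may be replaced by $1/2$, since the additional cases follow from the estimates with fewer differences. Our arguments do not use the bound on second differences.

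\begin{definition}\label{def:H}
Let $F_i$ denote a function of the form
\[
F_i(X_i)=F_{i,1}(s^-)F_{i,2}(s^-)F_{i,3}(s^+),\qquad s^\pm=\sum_{\nu=1}^m|x_i^0\pm x_i^\nu|,
\]
where the factors are bounded, $F_{i,1}$ tends to $0$ at $0$, and $F_{i,2},F_{i,3}$ tend to $0$ at $\infty$. Let $G_i$ denote a bounded function of an interval that tends to $0$ when the length tends to $0$ or $\infty$, and when the center tends to $\pm\infty$. The compactness hypotheses are as follows.
\begin{enumerate}
\item[(H1)] The estimate in (1) holds with the extra factor $F_1(X_1)F_2(X_2)F_3(X_3)$.
\item[(H2)] The two estimates in (2) hold with the extra factors $F_1(X_1)G_2(I_2)G_3(I_3)$ and $G_1(I_1)F_2(X_2)F_3(X_3)$, respectively.
\item[(H3)] The estimate in (4) holds with the extra factor $G_1(I_1)G_2(I_2)G_3(I_3)$.
\end{enumerate}
\end{definition}

In \cite{CCLLYZ} the extra factors are also required in (3), and the partial kernels are assumed to exist for more general test functions. So the hypotheses there imply ours.

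Given $0<\eps\le\theta<1$ and $N\in[1,\infty)^3$, set
\begin{equation}\label{eq:Phi}
\rho=\frac{N_1N_2}{N_3},\qquad\Phi(N)=\frac{(N_1N_2)^{-2\eps}\min\{1,\rho\}^\theta}{(N_1N_2N_3)^m}\le(N_1N_2N_3)^{-m-\eps}.
\end{equation}
The inequality holds because $\min\{1,\rho\}^\theta\le\rho^\eps$.

\begin{definition}\label{def:rep}
An $m$-linear operator admits a \emph{compact single-scale representation of order $\theta$} if, for every step function $F$,
\begin{equation}\label{eq:rep}
\Lambda(F)=\sum_{j_1\in\ZZ}\sum_{j_2\in\ZZ}\ \sum_{\alpha\text{ cancellative}}\int K_j^\alpha F,\qquad K_j^\alpha=\sum_{Q\text{ of generation }j}c_Q^\alpha h_Q^\alpha,
\end{equation}
where the kernels have the following properties.
\begin{enumerate}
\item[(K1)] For some $\eps\in(0,\theta]$ and all $j$, we have $|K_j^\alpha(X)|\lesssim V_j^{-m}\Phi(N(X))$.
\item[(K2)] The integral of $K_j^\alpha$ over any $m$ of the variables $x_1^0,\dots,x_1^m$ vanishes. So does its integral over any $m$ of the variables $x_{2,3}^0,\dots,x_{2,3}^m$.
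\item[(K3)] $V_Q^mc_Q^\alpha\to0$ as $Q\to\infty$.
\end{enumerate}
\end{definition}

\section{Auxiliary results}\label{sec:aux}

In this section and the next, $T$ satisfies Definition \ref{def:CZZ} with $D=D_\theta$ and $\theta\in(0,1)$.

\subsection{An integral estimate}
Let $Q$ be a cell. According to which of $Q_1$ and $Q_{2,3}$ are diagonal, exactly one of the four estimates in (1), (2), (4) applies to $\mathbf 1_Q$. Let $\mu(Q)$ be the resulting bound. That is, $\mu(Q)$ is the integral of the relevant majorant over $Q$, $Q_1$, or $Q_{2,3}$, and $\mu(Q)=V_Q$ if $Q_1$ and $Q_{2,3}$ are both diagonal. Thus $|\Lambda(\mathbf 1_Q)|\lesssim\mu(Q)$.

\begin{lemma}\label{lem:size}
Every cell satisfies $\mu(Q)\lesssim V_Q\Psi(N(Q))$, where
\[
\Psi(N)=(N_1N_2N_3)^{-m}\min\{1,\rho,N_3/N_2\}^\theta .
\]
\end{lemma}

\begin{proof}
After a Zygmund dilation, we may assume that $Q$ has generation $0$. Write $N=N(Q)$. If $Q_i$ is diagonal, then fixing $x_i^0$ and using polar coordinates in the other $m$ variables gives
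\begin{equation}\label{eq:polar}
\int_{Q_i}\varphi(d_i)\,d_i^{-m}\,dX_i\lesssim\int_0^1\varphi(t)\,\frac{dt}t\qquad\text{for }\varphi\ge0 .
\end{equation}
Next, for $|s|<1$,
\begin{equation}\label{eq:power}
\int_{Q_i}d_i^{s-m}\,dX_i\lesssim N_i^{s-m}\qquad\text{if $s>0$ or $Q_i$ is not diagonal}.
\end{equation}
For diagonal $Q_i$, this follows from \eqref{eq:polar}. For $N_i\ge3$, we have $d_i\simeq N_i$ on $Q_i$. For $N_i=2$, the coordinates of $X_i$ lie on both sides of a fixed integer $n$, so $d_i\ge\max_\nu|x_i^\nu-n|$. The claim then follows from the local integrability of $|Y|^{s-m}$ on $\R^{m+1}$.

If $Q_{2,3}$ is diagonal, then $\Psi(N)=N_1^{-m}$. In this case the lemma is trivial for diagonal $Q_1$, and is \eqref{eq:power} with $s=0$ otherwise.

Suppose that $Q_{2,3}$ is not diagonal. If $Q_1$ is diagonal, read $d_1=N_1=1$ below and omit the integration in $X_1$. We have $D_\theta(d_1,d_2,d_3)\le(d_1d_2/d_3)^{\pm\theta}$ with either sign. So \eqref{eq:power} shows that $A:=(N_1N_2N_3)^m\mu(Q)$ satisfies
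\[
A\lesssim\rho^{\theta}\ \text{ if $Q_3$ is not diagonal},\qquad A\lesssim\rho^{-\theta}\ \text{ if $Q_2$ is not diagonal}.
\]
Note that $\rho\ge1$ when $Q_3$ is diagonal. Hence, whenever $Q_2$ is not diagonal,
\[
A\lesssim\min\{\rho,1/\rho\}^\theta\le\min\{1,\rho,N_3/N_2\}^\theta .
\]
If $Q_2$ is diagonal, then $Q_3$ is not and $N_3/N_2\ge1$, so it remains to see that $A\lesssim1$. Integrate first in $X_2$, using \eqref{eq:polar} and the fact that $\int_0^\infty D_\theta(d_1,t,d_3)\,dt/t$ is a finite constant. Then apply \eqref{eq:power} with $s=0$ in the remaining variables.
\end{proof}

\subsection{Haar coefficients}

\begin{lemma}\label{lem:coef}
Let $\eps=\frac14\min\{\delta_1,\delta_{2,3},\theta\}$. If $\alpha$ is cancellative, then $|\Lambda(h_Q^\alpha)|\lesssim V_Q\Phi(N(Q))$.
\end{lemma}

\begin{proof}
Again we may assume that $Q$ has generation $0$, and we write $N=N(Q)$. Split $Q$ into its $16^{m+1}$ subcells $P$ of generation $(-1,-1)$. Then $h_Q^\alpha=\sum_P\pm\mathbf 1_P$ and $N_i(P)\simeq N_i$. By Lemma \ref{lem:size},
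\begin{equation}\label{eq:basic}
|\Lambda(h_Q^\alpha)|\lesssim\sum_P\mu(P)\lesssim\Psi(N).
\end{equation}
We improve this in two ways. Write $h_Q^\alpha=\phi\otimes\psi$, and let $a$ and $b$ be as in \eqref{eq:ab}.

If $N_1\ge4$, then $d_1\ge2$ on $Q$. Split only $\psi$ into the functions $\pm\mathbf 1_{P_{2,3}}$. Each resulting term is an integral against $K$ or against a partial kernel in $X_1$. Since $\phi$ has mean zero in $x_1^a$, we may subtract from the kernel its value with $x_1^a$ moved to the center of $I_1^a$. By the H\"older condition, \eqref{eq:basic} gains the factor $N_1^{-\delta_1}$.

If $N_2,N_3\ge4$, split only $\phi$ into the functions $\pm\mathbf 1_{P_1}$. Each term is an integral against $K$ or against a partial kernel in $(X_2,X_3)$. Subtract the value of the kernel with $x_{2,3}^b$ moved to the center of $I_{2,3}^b$. Now \eqref{eq:basic} gains the factor $\min\{N_2,N_3\}^{-\delta_{2,3}}$.

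Each factor is comparable to $1$ outside the range in which it was obtained, so both improved bounds hold for all $N$. Their geometric mean gives
\[
|\Lambda(h_Q^\alpha)|\lesssim\big(N_1\min\{N_2,N_3\}\big)^{-2\eps}\Psi(N)\le\Phi(N).
\]
The last inequality is clear if $N_2\le N_3$. If $N_3<N_2$, it follows from $\rho>1$ and $(N_3/N_2)^\theta\le(N_3/N_2)^{2\eps}$.
\end{proof}

\subsection{The compactness hypotheses}

\begin{lemma}\label{lem:W}
The hypotheses {\rm(H1)--(H3)} imply \eqref{W}.
\end{lemma}

\begin{proof}
Suppose that $|\Lambda(\mathbf 1_Q)|/V_Q$ stays away from $0$ along a sequence of distinct cells $Q=I^0\times\dots\times I^m$. By Lemma \ref{lem:size}, $N(Q)$ is bounded. Normalize $Q$ by the translation and Zygmund dilation that map $I^0$ onto $[0,1)^3$. Only finitely many normalized cells can occur, so we may assume that they all equal one cell $P$. The rectangles $I^0$ are then distinct. After passing to a further subsequence, there is $i$ such that $|I_i^0|\to0$, or $|I_i^0|\to\infty$, or $|I_i^0|$ is constant and the center of $I_i^0$ tends to $\pm\infty$.

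In each case $G_i(I_i^0)\to0$, and in the normalized variables $F_i\to0$ at every point of $P_i$ with $d_i>0$. Each estimate in (H1)--(H3) contains one of these two factors. If $P_1$ and $P_{2,3}$ are diagonal, (H3) gives $\Lambda(\mathbf 1_Q)/V_Q\to0$. Otherwise $\Lambda(\mathbf 1_Q)/V_Q$ is the integral of a rescaled kernel over $P$, $P_1$, or $P_{2,3}$. These rescaled kernels tend to $0$ almost everywhere. They are dominated by a multiple of the majorant defining $\mu(P)$, which is integrable by Lemma \ref{lem:size}. So the integrals tend to $0$, a contradiction.
\end{proof}

\section{A compact single-scale representation}\label{sec:rep}

We now prove Theorem \ref{thm:rep}. Define $c_Q^\alpha=\Lambda(h_Q^\alpha)/|Q|$, so that $V_Q^mc_Q^\alpha=\Lambda(h_Q^\alpha)/V_Q$. Then (K1) is Lemma \ref{lem:coef}. Property (K3) follows from \eqref{W} and the splitting $h_Q^\alpha=\sum_P\pm\mathbf 1_P$, because each subcell $P$ arises from only one $Q$.

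To check (K2), fix $\nu_0$ and integrate $K_j^\alpha$ over all $x_1^\nu$ with $\nu\ne\nu_0$. The integral converges absolutely by (K1) and \eqref{eq:Phi}. If $\alpha_1^\nu=1$ for some $\nu\ne\nu_0$, each $h_Q^\alpha$ integrates to zero. Otherwise $\alpha_1^{\nu_0}=1$, and the integral is a multiple of
\[
\sum_{I_1^\nu:\ \nu\ne\nu_0}\Lambda(h_Q^\alpha),
\]
where all other edges of $Q$ are fixed. This sum equals $\Lambda(\phi\otimes\psi)$, where $\phi$ consists of one Haar function of mean zero and $m$ factors equal to $1$. Since $\psi$ is a finite linear combination of products of indicators, the sum vanishes by the cancellation condition. Interchanging the roles of $x_1$ and $x_{2,3}$ gives the second half of (K2).

It remains to prove \eqref{eq:rep}. By \eqref{eq:haar}, $\sum_\alpha\int K_j^\alpha F=\Lambda(\DZ_jF)$. For a step function $F$ and large $n$, telescoping gives
\[
\sum_{j_2\le n}\DZ_jF=(1-E_n^2E^3_{j_1+n})\Delta^1_{j_1}F,\qquad\sum_{j_1\le n}\Delta^1_{j_1}F=(1-E_n^1)F,
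\]
with finitely many nonzero terms in each sum. So it suffices to show that $\Lambda(F_n)\to0$ when $F$ is a step function and $F_n$ is either $E_n^1F$ or $E_n^2E_{j_1+n}^3F$. Choose a generation on whose cells $F$ is constant. Each $F_n$ is constant on the same cells, so
\[
\Lambda(F_n)=\sum_Q\langle F_n\rangle_Q\,\Lambda(\mathbf 1_Q),
\]
the sum being over that generation. The sequences $(\langle F_n\rangle_Q)_Q$ are bounded in $\ell^1$ and tend to $0$ in $\ell^\infty$, while $\Lambda(\mathbf 1_Q)\to0$ within this generation by \eqref{W}. Hence $\Lambda(F_n)\to0$. \qed

\section{Weighted compactness with Zygmund dilations}\label{sec:lin}

Let $m=1$, let $T$ be as in Theorem \ref{thm:sum}, and let $w\in A_{p,\B}$ for the relevant $\B$. We fix the parameters in the following order. Lemma \ref{lem:RdF} provides $B$ and the norm $\|\cdot\|_*$. Lemma \ref{lem:weights}(i) provides $r>1$ and $B'$ such that $[v]_{A_{2,\B}}\le B$ implies $[v^r]_{A_{2,\B}}\le B'$. Lemma \ref{lem:weights}(iii), applied with $B'$, provides $\sigma$. In both cases of Theorem \ref{thm:sum}, $T$ has a representation of some order $\theta>\sigma$, and we fix one.

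There are finitely many $\alpha$ in \eqref{eq:rep}, so we treat them one at a time. Let $T_j$ be the integral operator with kernel $K_j=K_j^\alpha$. Then (K1) reads
\begin{equation}\label{eq:Kj}
|K_j(x,y)|\le C\Phi_j(x-y),\qquad\Phi_j(z):=V_j^{-1}\Phi\big((1+2^{-j_i}|z_i|)_{i=1}^3\big).
\end{equation}

\subsection{Weighted estimates at a single scale}

\begin{lemma}\label{lem:single}
Let $S$ have a kernel bounded in absolute value by $C\Phi_j(x-y)$, and let $S'$ be either $S$ or $\DZ_kS\DZ_l$. Then $\|S'\|_*\lesssim\|S'\|_{L^2}^{1-1/r}$, uniformly in $j,k,l$.
\end{lemma}

\begin{proof}
By (F2) and Lemma \ref{lem:weights}(ii), it is enough to show that $\|S\|_{L^2(u)}\lesssim1$ whenever $[u]_{A_{2,\B}}\le B'$. For $n\in\N^3$, let $R_n=\prod_i[-2^{j_i+n_i},2^{j_i+n_i}]$ and $\lambda_n=2^{n_3-n_1-n_2}$. The definition of $\Phi$ gives
\[
\Phi_j\lesssim\sum_{n\in\N^3}2^{-2\eps(n_1+n_2)}(1+\lambda_n)^{-\theta}\,\frac{\mathbf 1_{R_n}}{|R_n|}.
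\]
Tile $\R^3$ by translates $R$ of $R_n$. On $R$, the convolution of $|f|$ with $\mathbf 1_{R_n}/|R_n|$ is at most $8\langle|f|\rangle_{2R}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:weights}(iii),
\[
\sum_R\langle|f|\rangle_{2R}^2\,u(R)\le\sum_R\langle u\rangle_{2R}\langle u^{-1}\rangle_{2R}\int_{2R}|f|^2u\lesssim(1+\lambda_n)^{2\sigma}\|f\|_{L^2(u)}^2 .
\]
Since $\theta>\sigma$, we conclude that
\[
\|S\|_{L^2(u)}\lesssim\sum_{n\in\N^3}2^{-2\eps(n_1+n_2)}(1+\lambda_n)^{\sigma-\theta}\lesssim\sum_{n_1,n_2\ge0}2^{-2\eps(n_1+n_2)}(1+n_1+n_2)<\infty.\qedhere
\]
\end{proof}

\subsection{Almost orthogonality}

\begin{lemma}\label{lem:AO}
For all $j,k\in\ZZ^2$, we have $\|T_j\DZ_k\|_{L^2}+\|\DZ_kT_j\|_{L^2}\lesssim2^{-\eps|j-k|/2}$.
\end{lemma}

\begin{proof}
The assumptions are symmetric in $x$ and $y$ and invariant under dyadic Zygmund dilations. So it suffices to estimate $T_0\DZ_k$. The function $K_0(x,\cdot)$ is constant on dyadic cubes of side $1/2$. Hence $T_0\DZ_k=0$ if $k_1<0$, and also if $k_2,k_3<0$. In the remaining cases $k_1\ge0$ and $k_1+k_2\ge0$, so either $|k|=k_1$ or $|k|=k_2\le k_3$.

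Let $f$ be a step function and $g=\DZ_kf$. By (K2),
\begin{align*}
T_0g(x)&=\int K_0(x,y)\big[g(y)-g(x_1,y_2,y_3)\big]\,dy\\
&=\int K_0(x,y)\big[g(y)-g(y_1,x_2,x_3)\big]\,dy .
\end{align*}
By \eqref{eq:Kj} and Minkowski's inequality, $\|T_0g\|_{L^2}$ is bounded by a multiple of each of
\[
\int\Phi_0(z)\,\|\tau^1_{z_1}g-g\|_{L^2}\,dz\qquad\text{and}\qquad\int\Phi_0(z)\sum_{i=2}^3\|\tau^i_{z_i}g-g\|_{L^2}\,dz .
\]
The function $g$ is constant in $x_i$ on dyadic intervals of length $2^{k_i-1}$. So \eqref{eq:trans} gives
\[
\|\tau^i_{z_i}g-g\|_{L^2}\lesssim(2^{-k_i}|z_i|)^{\eps/2}\|f\|_{L^2},
\]
and $\int\Phi_0(z)|z_i|^{\eps/2}\,dz<\infty$ by \eqref{eq:Phi}. Use the first bound if $|k|=k_1$, and the second otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sum}}
Let $\kappa>0$. By (K3), only finitely many cells, over all generations, satisfy $V_Q|c_Q^\alpha|>\kappa$. Deleting them from $K_j$ changes $T_j$ by an operator of finite rank whose kernel is a step function. What remains has norm on $L^2$ at most $\int\min\{\kappa,C\Phi_0\}$, which tends to $0$ with $\kappa$. This has two consequences. First, $t_j:=\|T_j\|_{L^2}\to0$ as $|j|\to\infty$. Second, by Lemmas \ref{lem:single} and \ref{lem:RdF}, each $T_j$ is a norm limit of finite rank operators on $L^p(w)$, and so is compact.

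Next, $\|\DZ_kT_j\DZ_l\|_{L^2}$ is at most $t_j$. By Lemma \ref{lem:AO}, it is also $O(2^{-\eps|j-k|/2})$ and $O(2^{-\eps|j-l|/2})$. Take the geometric mean of these three bounds and apply Lemma \ref{lem:single}. We obtain $\eta,\gamma>0$ such that
\[
\|\DZ_kT_j\DZ_l\|_*\lesssim t_j^\eta\,2^{-\gamma|j-k|}\,2^{-\gamma|j-l|}.
\]
Let $A\subset\ZZ^2$ be finite, let $T_A=\sum_{j\in A}T_j$, and let $[v]_{A_{2,\B}}\le B$. Expanding $f=\sum_l\DZ_lf$ gives
\[
\|\DZ_kT_Af\|_{L^2(v)}\lesssim\Big(\max_{j\in A}t_j^\eta\Big)\sum_{j,l\in\ZZ^2}2^{-\gamma|k-j|}\,2^{-\gamma|j-l|}\,\|\DZ_lf\|_{L^2(v)} .
\]
Take $\ell^2$ norms in $k$. Young's inequality on $\ZZ^2$ and Lemmas \ref{lem:weights}(ii) and \ref{lem:RdF} yield
\[
\|T_A\|_{L^p(w)}\le4\|T_A\|_*\lesssim\max_{j\in A}t_j^\eta .
\]
Since $t_j\to0$, the series $\sum_jT_j$ converges unconditionally in the operator norm of $L^p(w)$, and its sum is compact. Summing over $\alpha$, we obtain a compact operator which, by \eqref{eq:rep}, extends $T$. \qed

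\subsection{Proof of Theorem \ref{thm:main}}
In part (a) we have $D\lesssim D_{\theta'}$ for some $\theta'\in(0,1)$. In part (b) this holds for every $\theta'\in(0,1)$. For each such $\theta'$, Lemma \ref{lem:W} and Theorem \ref{thm:rep} give a compact single-scale representation of order $\theta'$. Theorem \ref{thm:sum} completes the proof. \qed

\section{Compactness of bilinear operators}\label{sec:bil}

Let $m=2$ and $M=M_\RR$. We use three standard facts, valid for $1<q<\infty$; see \cite{GraC}. The operator $M$ is bounded on $L^q(\ell^2)$, by iterating the Fefferman--Stein inequality. The map $u\mapsto(\Delta_ku)_k$ is bounded from $L^q(\R)$ to $L^q(\ell^2)$. Finally, by Khintchine's inequality, any such linear square function estimate extends to $\ell^2$-valued $u$, and so it can be iterated in different variables.

\subsection{Differences of dyadic averages}
For a function $u$ on $\R$, let $\nabla_ku=E_ku(\cdot+2^k)-E_ku$. Estimates of the following kind go back to Figiel \cite{Fig}.

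\begin{lemma}\label{lem:nabla}
{\rm(i)} For $1<q<\infty$, we have $\|(\sum_k|\nabla_ku|^2)^{1/2}\|_{L^q}\lesssim\|u\|_{L^q}$.

{\rm(ii)} If $P\in\{E_k,\Delta_k\}$, $n\in\N$, and $|s-t|\le2^{k+n}$, then
\[
|Pu(s)-Pu(t)|\le\sum_{e=0}^n\ \sum_{\Gamma\in\{\Delta,\nabla\}}\big(|\Gamma_{k+e}u(s)|+|\Gamma_{k+e}u(t)|\big).
\]
\end{lemma}

\begin{proof}
We have $\nabla_k=\sum_{e\ge1}\nabla_k\Delta_{k+e}$. Since $\nabla_k$ is dominated by the Hardy--Littlewood maximal operator, the map $u\mapsto(\nabla_k\Delta_{k+e}u)_k$ has norm $O(1)$ from $L^q$ to $L^q(\ell^2)$ for every $q\in(1,\infty)$. For $q=2$ its norm is $O(2^{-e/2})$, by \eqref{eq:trans}. By interpolation, the norm decays geometrically in $e$ for every $q$. Summing in $e$ proves (i).

Part (ii) is trivial for $P=\Delta_k$. For $P=E_k$, write $E_k=\sum_{e=1}^n\Delta_{k+e}+E_{k+n}$ and note that $s$ and $t$ lie in equal or adjacent dyadic intervals of length $2^{k+n}$.
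\end{proof}

\subsection{Proof of Theorem \ref{thm:bsum}}
Fix a cancellative $\alpha$, let $T_j$ be the bilinear operator with kernel $K_j=K_j^\alpha$, and put $p_0=p'$. By (K3), $\kappa_j:=V_j^2\|K_j\|_{L^\infty}\to0$ as $|j|\to\infty$. A weighted geometric mean with (K1) and \eqref{eq:Phi} gives $\eta,\gamma>0$ such that
\begin{equation}\label{eq:Kb}
|K_j|\lesssim\kappa_j^\eta\,V_j^{-2}(N_1N_2N_3)^{-2-\gamma}.
\end{equation}
The right-hand side is an integrable function of $(x^1-x^0,x^2-x^0)$. So H\"older's inequality shows that $T_j$ has norm $O(\kappa_j^\eta)$ from $L^{p_1}\times L^{p_2}$ to $L^p$. By (K3), deleting finitely many cells from $K_j$ makes $\kappa_j$ as small as we wish. Hence each $T_j$ is a norm limit of bounded operators with finite-dimensional range, and is compact. As in the linear case, it now suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{j\in A}|\langle T_j(f_1,f_2),f_0\rangle|\lesssim\Big(\max_{j\in A}\kappa_j^\eta\Big)\prod_{\nu=0}^2\|f_\nu\|_{L^{p_\nu}}
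\end{equation}
for all finite $A\subset\ZZ^2$ and all step functions $f_\nu$.

\smallskip\noindent\emph{Step 1: cancellation.}
Fix $j$. Let $g_\nu$ be obtained from $f_\nu$ by applying, for each $l=1,2,3$, the operator $\Delta^l_{j_l}$ if $\alpha_l^\nu=1$ and the operator $E^l_{j_l}$ if $\alpha_l^\nu=0$. With $H=g_0\otimes g_1\otimes g_2$, we have $\langle T_j(f_1,f_2),f_0\rangle=\int K_jH$.

Let $a,b,i$ be as in \eqref{eq:ab}, and take $x=(x_1^a,x_2^b,x_3^b)$ as a base point. For each of the other six variables $x_l^\nu$, let $U_l^\nu$ be the operation of substituting $x_l$ for $x_l^\nu$. Put $U=\prod_{\nu\ne a}U_1^\nu$ and $U'=\prod_{\nu\ne b}U_2^\nu U_3^\nu$. The functions $UH$, $U'H$, and $UU'H$ are bounded and vanish for large $x$. By (K2), each integrates to zero against $K_j$. Thus
\[
\int K_jH=\int K_j\,(1-U)(1-U')H .
\]
By telescoping, $(1-U)(1-U')$ is a sum of eight terms
\[
\Pi\,(1-U_1^{a'})(1-U_{i'}^{b'}),\qquad a'\ne a,\quad b'\ne b,\quad i'\in\{2,3\},
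\]
where $\Pi$ is a product of some of the other substitutions. Fix one such term. It takes a difference of $g_{a'}$ in the first variable and a difference of $g_{b'}$ in the variable with index $i'$.

\smallskip\noindent\emph{Step 2: maximal functions.}
For $n\in\N^3$, let $|n|=n_1+n_2+n_3$ and $\Omega_n=\{X:d_l\le2^{j_l+n_l}\text{ for }l=1,2,3\}$. By \eqref{eq:Kb},
\[
|K_j|\lesssim\kappa_j^\eta\sum_{n\in\N^3}2^{-\gamma|n|}\,(2^{|n|}V_j)^{-2}\,\mathbf 1_{\Omega_n}.
\]
On $\Omega_n$, apply Lemma \ref{lem:nabla}(ii) to the two differences, one after the other. This bounds our term by a sum of $O((1+|n|)^2)$ expressions $|\Pi'(g_0'\otimes g_1'\otimes g_2')|$, indexed independently of $j$. Here $\Pi'$ is a product of substitutions, and $g_\nu'$ is obtained from $f_\nu$ by applying one operator in each variable. Among these nine operators we mark the following four:
\[
\Delta^1_{j_1}\text{ on }f_a,\qquad\Gamma^1_{j_1+e}\text{ on }f_{a'},\qquad\Delta^i_{j_i}\text{ on }f_b,\qquad\widetilde\Gamma^{i'}_{j_{i'}+e'}\text{ on }f_{b'},
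\]
where $\Gamma,\widetilde\Gamma\in\{\Delta,\nabla\}$ and $0\le e,e'\le|n|$. Each $f_\nu$ carries at most two marked operators, and they act in different variables. Let $f_{\nu,j}$ be the result of applying only the marked operators to $f_\nu$. The unmarked ones are dyadic averages or martingale differences, so $|g_\nu'|\lesssim Mf_{\nu,j}$.

Now fix $x$ and integrate over the other six variables against $(2^{|n|}V_j)^{-2}\mathbf 1_{\Omega_n}$. Each $x_l^\nu$ stays within $2^{j_l+n_l}$ of $x_l$ and occurs in at most one of the three factors. For almost every $x$, the integral is therefore bounded by a multiple of
\[
\prod_\nu Mg'_\nu(x)\lesssim\prod_\nu u_{\nu,j}(x),\qquad u_{\nu,j}:=M(Mf_{\nu,j}).
\]
Since $\sum_n2^{-\gamma|n|}(1+|n|)^2<\infty$, the estimate \eqref{eq:goal} will follow from
\begin{equation}\label{eq:last}
\int_{\R^3}\sum_{j\in\ZZ^2}u_{0,j}\,u_{1,j}\,u_{2,j}\,dx\lesssim\prod_{\nu=0}^2\|f_\nu\|_{L^{p_\nu}},\qquad\text{uniformly in }e,e' .
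\end{equation}

\smallskip\noindent\emph{Step 3: square functions.}
Let $S_\nu$ be the $\ell^2$ norm of $u_{\nu,j}$ as the scales of the marked operators on $f_\nu$ run independently over $\ZZ$. If there are none, let $S_\nu=M(Mf_\nu)$. Lemma \ref{lem:nabla}(i) and the facts recalled at the start of this section give $\|S_\nu\|_{L^{p_\nu}}\lesssim\|f_\nu\|_{L^{p_\nu}}$.

For fixed $j_1$, only the factors with $\nu=b$ and $\nu=b'$ depend on $j_2$. Apply the Cauchy--Schwarz inequality in $j_2$ to these two. As $j_2$ runs over $\ZZ$, so do $j_i$ and $j_{i'}+e'$, whatever the value of $j_1$. Hence afterwards only the factors with $\nu=a$ and $\nu=a'$ depend on $j_1$. A second application, now in $j_1$, gives
\[
\sum_ju_{0,j}\,u_{1,j}\,u_{2,j}\le S_0S_1S_2 .
\]
H\"older's inequality yields \eqref{eq:last}. \qed

\subsection{Proof of Theorem \ref{thm:bil}}
We may lower $\vartheta$ and $\theta$ to a common value in $(0,1)$. Lemma \ref{lem:W} and Theorems \ref{thm:rep} and \ref{thm:bsum} then settle the case $p>1$.

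For $p\le1$ we follow the interpolation argument of \cite{COY,CCLLYZ}, which rests on two known results.
\begin{itemize}
\item A BCZZ operator is bounded from $L^{q_1}\times L^{q_2}$ to $L^q$ whenever $q_1,q_2\in(1,\infty)$ and $\frac1q=\frac1{q_1}+\frac1{q_2}$; see \cite[Theorem 1.2]{ALM}.
\item For $0<p<\infty$, a bounded subset of $L^p(\R^3)$ is precompact if and only if, uniformly over its elements $f$, we have $\|f\mathbf 1_{\{|x|>L\}}\|_{L^p}\to0$ as $L\to\infty$ and $\|f(\cdot+y)-f\|_{L^p}\to0$ as $y\to0$; see \cite{Tsu,XYY}.
\end{itemize}
Choose $t\in(0,1)$ and $q_1,q_2\in(1,\infty)$ with $\frac1{p_\nu}=\frac t3+\frac{1-t}{q_\nu}$ for $\nu=1,2$. Consider the bilinear operators
\[
\mathbf 1_{\{|x|>L\}}T(f_1,f_2)\qquad\text{and}\qquad T(f_1,f_2)(\cdot+y)-T(f_1,f_2).
\]
They are uniformly bounded from $L^{q_1}\times L^{q_2}$ to $L^q$. By the case already proved, their norms from $L^3\times L^3$ to $L^{3/2}$ tend to $0$ as $L\to\infty$ and $y\to0$. The bilinear Riesz--Thorin theorem, which allows target exponents below $1$ \cite[Section 7.2]{GraM}, shows that their norms from $L^{p_1}\times L^{p_2}$ to $L^p$ also tend to $0$. Hence $T$ is compact between these spaces. \qed

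\end{document}
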